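\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\hfill MSC 20D60, 20D08, 20D10

\bigskip

\begin{center}
{\bf\large The group $J_4\times J_4\times J_4$ is recognizable by spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} {\it Two finite groups are isospectral if they have the same set of element orders. We prove that every finite group isospectral to the direct cube of the sporadic group $J_4$ is isomorphic to it, while for $k\ge5$ infinitely many finite groups are isospectral to $J_4^k$. The case $k=4$ is left open. The construction used for $k\ge 5$ also shows that $J_1^3$ is not recognizable, which answers a question of Grechkoseeva and Vasil'ev.}

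\bigskip

\section{Introduction}

All groups below are finite. The {\it spectrum} $\omega(G)$ of a group $G$ consists of the orders of its elements, and groups with equal spectra are {\it isospectral}. One calls $G$ {\it recognizable} if it is, up to isomorphism, the only group with spectrum $\omega(G)$. We write $G^k$ for the $k$-th direct power of $G$. The sets of primes dividing the orders of $G$ and of an element $g$ are $\pi(G)$ and $\pi(g)$, and $\sigma(G)$ is the largest value of $|\pi(g)|$ for $g\in G$.

The recognition problem has now been solved for all simple groups \cite{GSV}. Much less is known about their direct powers. The first recognizable squares were $Sz(2^7)^2$, due to V.~D.~Mazurov \cite{Mazurov3}, and $J_4^2$, due to I.~B.~Gorshkov and N.~V.~Maslova \cite{GM}. Later the squares of the simple groups $Sz(q)$ with $q\ne32$ \cite{WVGZ}, and of ${}^2G_2(q)$ and $J_1$ \cite{LMVW}, were shown to be recognizable. To our knowledge, higher powers of a simple group were known to be recognizable only for the groups $L_n(2)$ with $n$ a large power of $2$ \cite{Gorshkov,YGSV}.

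Problem~1 of \cite{GM} asks, for a recognizable group $G$, for the largest $k=k(G)$ such that $G^k$ is recognizable. The theorem of \cite{GM} says that $k(J_4)\ge2$. We show that $k(J_4)$ is $3$ or $4$.

\begin{theorem}
$(1)$ The group $J_4^k$ is recognizable by spectrum for $k\le3$.

$(2)$ For $k\ge5$, infinitely many pairwise non-isomorphic groups are isospectral to $J_4^k$. For $k=5$ they can be chosen metabelian.

$(3)$ If a group isospectral to $J_4^4$ has at least two composition factors isomorphic to $J_4$, then it is isomorphic to $J_4^4$.
\end{theorem}

We have not been able to settle the remaining exponent.

\medskip

\noindent{\bf Problem.} {\it Is $J_4^4$ recognizable by spectrum}?

\medskip

As in \cite{GM}, we work with seven primes that are pairwise non-adjacent in the prime graph of $J_4$. The general bound $|\pi(H)|\le\sigma(H)(\sigma(H)+3)/2$ for solvable groups \cite{Zhang} allows nine primes when $\sigma(H)=3$, so it cannot handle the cube. We use the following instead.

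\begin{prop}\label{bound}
Let $H\neq1$ be a group of odd order, $s=\sigma(H)$, $k\ge s$, and let $\pi\supseteq\pi(H)$ be a finite set of primes. Suppose that among any $k$ primes from $\pi$ there are $s$ whose product lies in $\omega(H)$. Then $|\pi|\le k+s$.
\end{prop}

In particular, suppose that $\pi$ consists of $2k+1$ odd primes, and that $\omega(G)$ contains the product of any $k$ of them but of no $k+1$ of them. Then $G$ is non-solvable. For $k=2$ a sharper criterion, with four primes, was proved in \cite[Theorem~1]{WVGZ}, extending \cite[Proposition~1]{GM}.

Part (2) of Theorem comes from a general construction.

\begin{prop}\label{constr}
Let $k\ge2$ and let $\alpha$ be a set of $k-1$ primes. Let $M_1,\dots,M_t$ be $k$-element sets of integers greater than $1$ and coprime to the primes in $\alpha$, and assume that $kt\le q+1$ for all $q\in\alpha$. Then there are infinitely many metabelian groups whose spectrum consists of the divisors of $\lcm(M_1\cup\dots\cup M_t)$ and of the numbers
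$$\lcm(M)\prod_{q\in\beta}q,\qquad \varnothing\ne\beta\subseteq\alpha,\quad M\subseteq M_i\text{ for some }i,\quad |M|=k-|\beta|.$$
\end{prop}

M.~A.~Grechkoseeva and A.~V.~Vasil'ev proved that $J_1^4$ is not recognizable and asked whether $J_1^3$ is \cite[Problem~3]{GV}. Proposition~\ref{constr} gives the answer.

\begin{cor}
The group $J_1^3$ is isospectral to infinitely many metabelian groups. Hence $k(J_1)=2$ by \cite{LMVW}.
\end{cor}

\noindent{\bf Remark.} If $t=1$ and $M_1$ consists of primes, Proposition~\ref{constr} shows that the criterion above fails with $2k-1$ primes in place of $2k+1$. If $k=4$, $\alpha=\{31,37,43\}$, $M_1=\{23,29,33,35\}$ and $M_2=\{15,21,23,29\}$, it gives a metabelian group whose spectrum is the set of all odd numbers in $\omega(J_4^4)$. So elements of odd order alone cannot show even that a group isospectral to $J_4^4$ is non-solvable.

\section{Preliminaries}

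We follow the notation of \cite{Atlas,Gorenstein}. Put
$$\Delta=\{23,29,31,37,43\},\qquad \Sigma=\{7,11\}\cup\Delta.$$
Call a group {\it admissible} if its exponent divides the exponent of $J_4$, which is $2^4\cdot3\cdot5\cdot7\cdot11\cdot23\cdot29\cdot31\cdot37\cdot43$. Sections of admissible groups are admissible. For odd $p$, every non-trivial $p$-element of an admissible group has order $p$.

We use without further mention the Feit--Thompson theorem and the following property of coprime action. If $A$ acts coprimely on a group $N$ and $X/Y$ is an $A$-invariant section of $N$, then $C_X(A)$ covers $C_{X/Y}(A)$.

\begin{lem}[{\rm See \cite{Atlas}}]\label{J4}
$(1)$ The set $\omega(J_4)$ consists of the divisors of $16$, $23$, $24$, $28$, $29$, $30$, $31$, $35$, $37$, $40$, $42$, $43$, $44$, $66$. The set $\omega(J_4^k)$ consists of the least common multiples of $k$ numbers from $\omega(J_4)$.

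$(2)$ The Schur multiplier and the outer automorphism group of $J_4$ are trivial. For $p\in\Delta$, a Sylow $p$-subgroup of $J_4$ has order $p$ and is self-centralizing.

$(3)$ The group $J_4$ contains an extraspecial group $2^{1+12}$ and Frobenius groups $37:3$, $31:5$, $29:28$ and $23:11$ with cyclic complements.
\end{lem}

Thus the order of an element of $J_4$ is divisible by at most one prime from $\Sigma$, and no proper multiple of a prime from $\Delta$ lies in $\omega(J_4)$.

\begin{lem}\label{arith}
Let $u\in\Delta$. Then $|GL_3(u)|$ is divisible neither by $5\cdot7\cdot11$ nor by a prime $q\in\Delta\setminus\{u\}$. In particular, a group of such order $q$ can act non-trivially on an $\mathbb F_u$-space only in dimension at least $4$.
\end{lem}

\begin{proof}
For $u=23,29,31,37,43$, the primes greater than $3$ dividing $(u^2-1)(u^3-1)$ form the sets $\{7,11,79\}$, $\{5,7,13,67\}$, $\{5,331\}$, $\{7,19,67\}$ and $\{7,11,631\}$, respectively.
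\end{proof}

\begin{lem}\label{coset}
Let $V$ be a normal elementary abelian $p$-subgroup of $G$, and let $g\in G/V$ have order $n$. If the operator $N(g)=1+g+\dots+g^{n-1}$ is non-zero on $V$, then $pn\in\omega(G)$. If $n$ is a power of $p$, then $N(g)=(g-1)^{n-1}$.
\end{lem}

\begin{proof}
If $x$ is a preimage of $g$ and $v\in V$, then $(xv)^n=x^nv^{N(g)}$. This element of $V$ is non-trivial for some $v$. The last claim is a polynomial identity in characteristic $p$.
\end{proof}

The next lemma collects standard facts. For (1) compare \cite[Lemma~1]{Mazurov1}. Part (2) is a case of Theorem~B of Hall and Higman \cite[Theorem~11.1.1]{Gorenstein}. Part (3) follows from the Green correspondence for a trivial intersection Sylow subgroup, since the indecomposable modules of its normalizer are uniserial of dimension at most $p$; see \cite[\S\S6, 10]{Alperin}.

\begin{lem}\label{free}
$(1)$ If a Frobenius group with kernel $F$ and complement $C$ acts on a vector space $V$ of characteristic not dividing $|F|$, then $[V,F]$ is a free $C$-module.

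$(2)$ Let $p$ be an odd prime that is not a Fermat prime. Let $S\rtimes\langle y\rangle$ act faithfully on a vector space of characteristic $p$, where $S$ is a $2$-group, $|y|=p$ and $[S,y]\ne1$. Then $(y-1)^{p-1}\ne0$.

$(3)$ Let $\langle y\rangle$ be a self-centralizing Sylow subgroup of prime order $p$ in a group $X$. Then $(y-1)^{p-1}\neq0$ on every irreducible $\mathbb F_pX$-module of dimension greater than $p$.
\end{lem}

A group has the {\it property $D_\pi$} if it has a Hall $\pi$-subgroup that contains a conjugate of every $\pi$-subgroup.

\begin{lem}[{\rm See \cite[Theorem~7.7]{RV}}]\label{Dpi}
If all composition factors of a group have the property $D_\pi$, then so does the group.
\end{lem}

Put
$$\mathcal E=\{M_{22},\,HS,\,M_{23},\,M_{24},\,L_5(2),\,L_2(32),\,L_2(43),\,U_3(7),\,U_3(11)\}.$$

\begin{lem}\label{simple}
Let $T\not\cong J_4$ be an admissible nonabelian simple group. Then $|\pi(T)\cap\Delta|\le1$, and either $T\in\mathcal E$ or $T$ has the property $D_\Sigma$.
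\end{lem}

\begin{proof}
By the Sylow theorems we may assume that $\pi(T)\not\subseteq\{2,3,5,7\}$. By \cite[Table~1]{Zav}, the simple groups $T\not\cong J_4$ with this property and with $\pi(T)\subseteq\pi(J_4)$ are the groups in $\mathcal E$ and the following:

(a) $L_2(11)$, $M_{11}$, $M_{12}$, $L_2(31)$, $L_3(5)$;

(b) $L_2(23)$, $L_2(29)$;

(c) $A_{11}$, $A_{12}$, $U_5(2)$, $U_6(2)$, $U_7(2)$, $L_6(2)$, $L_2(125)$, $McL$, $Co_2$, $Co_3$;

(d) $G_2(5)$, $U_4(7)$, $L_2(43^2)$, $S_4(43)$.

The groups in (c) have elements of order $9$ and those in (d) have elements of order $25$, so they are not admissible. The order of each remaining group is divisible by at most one prime from $\Delta$. The order of a group in (a) is divisible by only one prime from $\Sigma$. In $L_2(23)$ and $L_2(29)$, every $\Sigma$-subgroup is conjugate into the Hall subgroup $23:11$ or $29:7$, respectively.
\end{proof}

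Splitting off a simple factor by means of its Schur multiplier and the Hall--Higman theorem, as in the next lemma, is a known device; see, for example, \cite[Section~3]{WVGZ}.

\begin{lem}\label{split}
If $G$ is admissible and $O_2(G)=1$, then $G\cong J_4^j\times R$, where $j\ge0$ and $R$ has no composition factor isomorphic to $J_4$.
\end{lem}

\begin{proof}
Suppose that $G$ has a composition factor $J_4$, and let $X$ be a minimal subnormal subgroup with such a factor. Then $X$ has a normal subgroup $Y$ that contains all proper normal subgroups of $X$, and $X/Y\cong J_4$. In particular, $X$ is perfect.

We claim that $Y$ is a $2$-group. Suppose not. Passing to a quotient of $X$, we may assume that $U=O^2(Y)$ is a minimal normal subgroup of $X$. It is not a $2$-group.

Assume that $U=T_1\times\dots\times T_m$ with $T_i$ nonabelian simple. If $m=1$, then $X/UC_X(U)$ is solvable by the Schreier property, so $X=UC_X(U)\le Y$, which is absurd. So $m>1$, and the kernel of the action of $X$ on $\{T_1,\dots,T_m\}$ lies in $Y$. Take an odd prime $r\in\pi(T_1)\subseteq\pi(J_4)$ and an element $y\in X\setminus Y$ of order $r$. It moves some $T_i$. If $t\in T_i$ has order $r$, then $ty$ has order $r^2$, a contradiction.

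So $U$ is an elementary abelian $p$-group with $p$ odd. If $U\le Z(X)$, then $Y=U\times O_2(Y)$, and $X/O_2(Y)$ is a perfect central extension of $J_4$ by $U$, contrary to Lemma~\ref{J4}. Hence $C_X(U)\le Y$. The group $\overline X=X/C_X(U)$ acts faithfully and irreducibly on $U$, and it is an extension of a $2$-group $\overline Y$ by $J_4$. By Lemma~\ref{coset}, it suffices to find $y\in\overline X$ of order $p$ with $(y-1)^{p-1}\ne0$ on $U$, for then $p^2\in\omega(X)$.

If $p\le11$, then $J_4$ contains a Frobenius group of odd order with complement of order $p$. It lifts to $\overline X$ by the Schur--Zassenhaus theorem, and Lemma~\ref{free}(1) applies. Now let $p\in\Delta$, and let $y\in\overline X$ have order $p$. The conjugates of $y$ generate $\overline X$. If $\overline Y\ne1$, then $\overline Y$ is not central by Lemma~\ref{J4}(2), so $[\overline Y,y]\ne1$ and Lemma~\ref{free}(2) applies. If $\overline Y=1$, then $2^{1+12}$ acts faithfully on $U$, so $\dim U\ge64>p$ and Lemma~\ref{free}(3) applies. The claim is proved.

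Thus $Y\le O_2(G)=1$ and $X\cong J_4$. Let $E\cong J_4^j$ be the product of all subnormal subgroups of $G$ isomorphic to $J_4$. Since $Aut(J_4)\cong J_4$, we have $G/C_G(E)\cong J_4\wr\Gamma$ for some $\Gamma\le S_j$. Suppose that a prime $r$ divides $|\Gamma|$, and let $r^a$ be the largest power of $r$ in $\omega(J_4)$. Then $r^{a+1}\in\omega(J_4\wr\Gamma)$, a contradiction. So $\Gamma=1$ and $G=E\times R$ with $R=C_G(E)$. If $R$ had a composition factor $J_4$, the argument above would give a subnormal subgroup $J_4$ in $R$, contrary to the definition of $E$.
\end{proof}

\begin{lem}\label{cover}
Let $1\le k\le4$ and $G/O_2(G)\cong J_4^k$. If $\omega(G)\subseteq\omega(J_4^k)$, then $O_2(G)=1$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $V=O_2(G)$ is a minimal normal subgroup. Extend scalars to the algebraic closure of $\mathbb F_2$ and take an irreducible submodule $W=W_1\otimes\dots\otimes W_k$, where $W_i$ is a module for the $i$-th factor. If $g\in J_4^k$ and $N(g)\ne0$ on $W$, then $2|g|\in\omega(G)$ by Lemma~\ref{coset}.

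If all $W_i$ are trivial, let $|g|$ be a product of $k$ primes from $\Delta$. Then $N(g)=1$ on $W$, while $2|g|\notin\omega(J_4^k)$.

Suppose that only $W_1$ is non-trivial. Take $g=(c,x_2,\dots,x_k)$, where $c$ generates a complement of the Frobenius group $29:28$ and the orders of the $x_i$ are distinct primes from $\Delta$. Then $N(g)$ acts on $W$ as $N(c)$, which is non-zero by Lemma~\ref{free}(1). But $2|g|=56|x_2|\cdots|x_k|\notin\omega(J_4^k)$, because $56\notin\omega(J_4)$.

Finally, suppose that $W_1$ and $W_2$ are non-trivial, and hence faithful. Take $g=(g_1,g_2,1,\dots,1)$ with $|g_1|=|g_2|=16$. Let $a$ and $b$ be the operators on $W$ given by $g_1-1$ and $g_2-1$. Then $a^8\ne0$ and $b^8\ne0$. Since $a$ and $b$ are nilpotent and act on different tensor factors, $a^8b^7\ne0$ and the non-zero monomials $a^ib^l$ are linearly independent. The coefficient of $a^8b^7$ in $N(g)=(a+b+ab)^{15}$ is $\binom{15}{7}=6435$, which is odd. Hence $32\in\omega(G)$, a contradiction.
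\end{proof}

The next two lemmas rest on a familiar idea: a large $q$-group has an element with fixed points on several modules at once. Compare \cite[Lemma~4]{Mazurov3} and \cite{Keller}.

\begin{lem}\label{common}
Let $q$ be a prime, $0\le m<q$, and let $Q$ be a group of exponent $q$ with $|Q|>q^m$. Let $W_1,\dots,W_m$ be non-zero $Q$-modules over fields of characteristics different from $q$. Then some non-trivial element of $Q$ fixes a non-zero vector in each $W_i$.
\end{lem}

\begin{proof}
We may assume that the fields are algebraically closed, and we use induction on $m$. If some $W_i$ has a one-dimensional submodule, then the kernel of this submodule has index at most $q$. Apply induction to this kernel and the other modules.

Otherwise each $W_i$ has an irreducible submodule induced from a subgroup $Q_i$ of index $q$. As $m<q$, some $x\in Q$ lies in none of the $Q_i$. It has order $q$ and permutes the $q$ blocks of each induced module cyclically, so it has non-zero fixed vectors there.
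\end{proof}

\begin{lem}\label{combine}
Let $K$ be an admissible solvable group, and let $u_1,\dots,u_r$ be distinct primes from $\Delta$, where $1\le r\le4$. Suppose that a normal series of $K$ has factors $V_1,\dots,V_r$, listed from bottom to top, such that $V_i$ is an elementary abelian $u_i$-group of order at least $u_i^i$. Then $u_1\cdots u_r\in\omega(K)$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $q=u_r$ and $V_r=X/Y$, and let $N$ be a Hall $\{u_1,\dots,u_{r-1}\}$-subgroup of $Y$. By the Frattini argument, a Sylow $q$-subgroup $Q$ of $N_X(N)$ has order at least $q^r$. Intersecting the series with $N$, we regard $V_1,\dots,V_{r-1}$ as factors of a $Q$-invariant normal series of $N$.

For $i<r$ choose an irreducible $Q$-submodule $W_i$ of $V_i$, non-trivial if $Q$ acts non-trivially on $V_i$. By Lemma~\ref{common}, there is $x\in Q$ of order $q$ with $C_{W_i}(x)\ne0$ for all $i<r$. If $Q$ centralizes $V_i$, then $C_{V_i}(x)=V_i$. Otherwise a central element of order $q$ in $Q/C_Q(W_i)$ acts without fixed points on $C_{W_i}(x)$, and $\dim C_{W_i}(x)\ge4$ by Lemma~\ref{arith}. In both cases $|C_{V_i}(x)|\ge u_i^i$. By induction, $C_N(x)$ has an element of order $u_1\cdots u_{r-1}$, and we multiply it by $x$.
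\end{proof}

\begin{lem}\label{frattini}
Let $L$ be an admissible group with $L/\Phi(L)\cong T\in\mathcal E$, and let $u,v\in\Delta\setminus\pi(T)$. Let $U$ be an $\mathbb F_uL$-module on which $L$ acts non-trivially, and let $V$ be a non-zero $\mathbb F_vL$-module. Then $\dim U\ge4$, and $L$ has an element $y$ of order $2$ or $3$ such that $\dim C_U(y)\ge2$ and $C_V(y)\ne0$.
\end{lem}

\begin{proof}
Every proper normal subgroup of $L$ lies in $\Phi(L)$, so $T$ is a section of $GL(U)$. Since $|T|$ is divisible by $5\cdot7\cdot11$ or by a prime from $\Delta$, Lemma~\ref{arith} gives $\dim U\ge4$. The subgroups of $T$ used below can be found in \cite{Atlas}.

Assume that $T$ is $L_2(43)$, $U_3(7)$ or $U_3(11)$. Then $T$ contains a Frobenius group of order $3f$ with kernel $F_0$ of order $f\in\{37,43\}$. By the Frattini argument, a Sylow $f$-subgroup of the preimage of $F_0$ is normalized by an element $y$ of order $3$ whose image acts non-trivially on $F_0$. In this Sylow subgroup choose a minimal $y$-invariant subgroup $F$ that maps onto $F_0$. By Maschke's theorem $|F/\Phi(F)|=f$. So $F$ is cyclic, hence of order $f$, and $F\langle y\rangle$ is a Frobenius group.

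As $F\not\le\Phi(L)$, we have $[U,F]\ne0$. By Lemmas~\ref{arith} and~\ref{free}(1), $[U,F]$ is a free $\langle y\rangle$-module of dimension at least $4$. Therefore $\dim C_U(y)\ge2$. In the same way, either $L$ centralizes $V$ or $[V,F]\ne0$, and in both cases $C_V(y)\ne0$.

In the other cases $T$ contains a Frobenius group $2^3:7$ or $2^5:31$. By the Frattini argument, $L$ has an element $x$ of order $7$ or $31$ that normalizes but does not centralize a $2$-subgroup $S$. Choose $S$ minimal with this property. By \cite[Theorem~5.3.7]{Gorenstein}, $S/S'$ is a non-trivial irreducible $\mathbb F_2\langle x\rangle$-module, and $S'$ is a central elementary abelian subgroup of $S$ centralized by $x$. This module has odd dimension $3$ or $5$, so it carries no non-zero invariant alternating form. Hence $S'=1$, and $L$ contains an elementary abelian subgroup of order $8$. That subgroup is diagonalizable on $V$, so it contains a four-group $E$ with $C_V(E)\ne0$. The space $U$ is the sum of the fixed spaces of the three involutions of $E$, and one of these has dimension at least $2$.
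\end{proof}

\begin{lem}[{\rm See \cite[Satz~V.17.13]{Huppert}}]\label{weil}
Let $E$ be an extraspecial group of order $r^{2n+1}$. Let $C$ be a cyclic group of order $d$, coprime to $r$, that centralizes $Z(E)$ and acts semiregularly on the non-trivial elements of $E/Z(E)$. Let $\chi$ be a character of $E\rtimes C$ that is faithful and irreducible on $E$. Then, for some $\delta=\pm1$, the number $d$ divides $r^n-\delta$ and
$$\chi|_C=\frac{r^n-\delta}{d}\,\rho+\delta\lambda,$$
where $\rho$ is the regular character of $C$ and $\lambda$ is a linear character.
\end{lem}

If $r$ and $d$ are odd, then $(r^n-\delta)/d\ge2$, so $\chi|_C$ contains every linear character of $C$.

\section{Proof of Proposition~\ref{bound}}

The proposition follows from a statement on linear groups. Its proof uses the classical reduction to extraspecial groups, as in the work of Hall and Higman and of Shult \cite{Shult}.

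\begin{lem}\label{fixed}
Let a group $H$ of odd order act on a non-zero finite-dimensional vector space $V$ over a field whose characteristic does not divide $|H|$. Then there is $z\in H$ such that every element of $H$ of order coprime to $|z|$ fixes a non-zero vector of $V$.
\end{lem}

\begin{proof}
Extending scalars and lifting to characteristic zero does not change the dimensions of fixed spaces, so we may work over $\mathbb C$. We use induction on $|H|+\dim V$. We may assume that $V$ is irreducible. We may also assume that it is faithful, since any preimage of a suitable element of $H/C_H(V)$ is suitable for $H$.

Suppose that $V$ is induced from a module $W$ of a proper subgroup $H_1$. Choose $z\in H_1$ for $W$ by induction. If $(|g|,|z|)=1$, then $\langle g\rangle\cap H_1$ fixes a non-zero vector $w\in W$. The sum of the images of $w$ under a transversal of $\langle g\rangle\cap H_1$ in $\langle g\rangle$ is a non-zero vector fixed by $g$.

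So let $V$ be primitive. Then every normal abelian subgroup of $H$ lies in the cyclic group $Z=Z(H)$ of scalars. In particular, $\pi(F(H))=\pi(Z)$. By P.~Hall's theorem \cite[Theorem~5.4.9]{Gorenstein}, each nonabelian $O_r(H)$ is the product of a subgroup of $Z$ and the extraspecial group $\Omega_1(O_r(H))$. Let $z$ generate $Z$, and let $g\in H$ have order coprime to $|z|$. Since $C_H(F(H))\le F(H)$, the group $\langle g\rangle$ acts faithfully and coprimely on $F(H)$.

The central quotient of each of these extraspecial groups is a symplectic space. Write it as an orthogonal sum of minimal non-degenerate $g$-invariant subspaces. Each summand is irreducible or is a sum of two irreducible modules dual to each other. In either case, the group induced on it by $\langle g\rangle$ is semiregular on non-zero vectors. The preimages of all these summands are pairwise commuting $g$-invariant extraspecial groups $E_1,\dots,E_m$, and $F(H)=ZE_1\cdots E_m$. If $d_i$ is the order of the automorphism of $E_i$ induced by $g$, then $\lcm(d_1,\dots,d_m)=|g|$.

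Since $Z(E_i)$ acts by scalars, $V=W_0\otimes W_1\otimes\dots\otimes W_m$, where $E_i$ acts faithfully and irreducibly on $W_i$ and trivially on the other factors. Extend $W_i$ to the semidirect product of $E_i$ and the cyclic group of order $d_i$ induced by $g$. Let $g_i$ be the operator on $W_i$ that corresponds to $g$. Then $g(1\otimes g_1\otimes\dots\otimes g_m)^{-1}$ commutes with every $E_i$. Hence $g=g_0\otimes g_1\otimes\dots\otimes g_m$ for some operator $g_0$ with $g_0^{|g|}=1$.

By Lemma~\ref{weil}, every $d_i$-th root of unity is an eigenvalue of $g_i$ for $i\ge1$. Therefore every $|g|$-th root of unity is an eigenvalue of $g_1\otimes\dots\otimes g_m$. One of these is the inverse of an eigenvalue of $g_0$, so $1$ is an eigenvalue of $g$.
\end{proof}

Now let $H$ be as in Proposition~\ref{bound}, and suppose that $|\pi|>k+s$. Let $V$ be a minimal normal subgroup of $H$, say a $p$-group, and let $H_1$ be a Hall $p'$-subgroup. Choose $z\in H_1$ by Lemma~\ref{fixed} for the action of $H_1$ on $V$. Since $|\pi(z)|\le s$, at least $k$ primes from $\pi$ lie outside $\pi(z)\cup\{p\}$. By hypothesis, the product of some $s$ of them is the order of an element $g$, and we may assume that $g\in H_1$. Then $g$ centralizes a non-trivial element $v\in V$. So $|\pi(gv)|=s+1$, a contradiction. \qed

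\section{Proof of Proposition~\ref{constr}}

For $q\in\alpha$, let $A_q$ be elementary abelian of order $q^2$, and put $A=\prod_{q\in\alpha}A_q$. The group $A_q$ has $q+1\ge kt$ subgroups of order $q$. So we can assign pairwise distinct subgroups $A_q(i,m)$ of order $q$ to the pairs $(i,m)$ with $1\le i\le t$ and $m\in M_i$.

Let $d=\prod_{q\in\alpha}q$, and let $\zeta$ be a primitive complex $d$-th root of unity. For every $i$ and every injective map $f:\alpha\to M_i$, let $m(i,f)$ be the only member of $M_i$ outside $f(\alpha)$, and put
$$A(i,f)=\prod_{q\in\alpha}A_q(i,f(q)),\qquad V(i,f)=\mathbb Z[\zeta]/m(i,f)\mathbb Z[\zeta].$$
The group $A/A(i,f)$ is cyclic of order $d$. Let a generator of it act on the additive group $V(i,f)$ as multiplication by $\zeta$. If $\zeta^a\ne1$, then $1-\zeta^a$ divides $d$ in $\mathbb Z[\zeta]$, so it is invertible modulo $m(i,f)$. Hence every element of $A\setminus A(i,f)$ acts on $V(i,f)$ without non-trivial fixed points.

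Let $V$ be the direct sum of all the $V(i,f)$, and let $G=V\rtimes A$. As $(|V|,|A|)=1$, the set $\omega(G)$ consists of the divisors of the numbers $|x|\cdot\exp C_V(x)$ with $x\in A$. For $x=1$ this number is $\lcm(M_1\cup\dots\cup M_t)$.

Let $x=\prod_{q\in\beta}x_q$, where $\varnothing\ne\beta\subseteq\alpha$ and $1\ne x_q\in A_q$. Then $C_V(x)$ is the sum of those $V(i,f)$ for which $\langle x_q\rangle=A_q(i,f(q))$ for all $q\in\beta$. If there are no such summands, then $C_V(x)=0$. Otherwise these equalities determine $i$ and the restriction of $f$ to $\beta$. The number $m(i,f)$ then ranges over the set $M=M_i\setminus f(\beta)$, so $\exp C_V(x)=\lcm(M)$. Every subset $M\subseteq M_i$ of size $k-|\beta|$ arises from some such $x$.

Thus $G$ has the required spectrum. Replacing $V$ by its direct powers gives infinitely many groups with this spectrum. \qed

\medskip

\noindent{\it Proof of Corollary.} The set $\omega(J_1)$ consists of the divisors of $6,7,10,11,15,19$ \cite{Atlas}. Take $k=3$, $\alpha=\{11,19\}$, $M_1=\{6,7,10\}$ and $M_2=\{6,7,15\}$. Proposition~\ref{constr} gives groups whose element orders are the divisors of $210$, of $11m$ and $19m$ with $m\in\{30,42,70,105\}$, and of $11\cdot19\cdot m$ with $m\in\{6,7,10,15\}$. This set is $\omega(J_1^3)$. \qed

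\section{Proof of Theorem}

We begin with part (2). Apply Proposition~\ref{constr} with $k=5$, $\alpha=\{29,31,37,43\}$ and
$$M_1=\{16,23,35,44,66\},\quad M_2=\{16,23,24,30,42\},\quad M_3=\{23,28,40,42,66\}.$$
Let $G$ be one of the resulting groups. Since $\lcm(M_1\cup M_2\cup M_3)=\lcm(M_1)$, we have $\omega(G)\subseteq\omega(J_4^5)$.

For the reverse inclusion, note that $23$ belongs to every $M_i$. So it suffices to check the following for $r\le4$: the least common multiple of any $r$ of the numbers
$$16,\ 24,\ 28,\ 30,\ 35,\ 40,\ 42,\ 44,\ 66$$
divides the least common multiple of $r$ members of some $M_i\setminus\{23\}$. For $r=1$ this is clear. For $r\ge3$, all nine numbers divide $\lcm(16,35,66)$. For $r=2$, the least common multiple of any two of them divides one of
\begin{align*}
&560=\lcm(16,35), &&528=\lcm(16,66), &&1540=\lcm(35,44),\\
&2310=\lcm(35,66), &&240=\lcm(16,30), &&336=\lcm(16,42),\\
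&840=\lcm(40,42), &&924=\lcm(28,66), &&1320=\lcm(40,66),
\end{align*}
and each pair displayed lies in one $M_i$. Thus $\omega(G)=\omega(J_4^5)$. Consequently $\omega(G\times J_4^{k-5})=\omega(J_4^k)$ for all $k\ge5$, which proves (2).

\medskip

We prove (1) and (3) together. Let $k\le4$ and $\omega(G)=\omega(J_4^k)$. Let $j$ be the number of composition factors of $G$ isomorphic to $J_4$, and assume that $j\ge2$ if $k=4$. By Lemma~\ref{split},
$$G/O_2(G)\cong J_4^j\times R,$$
where $R$ has no composition factor $J_4$. No product of $k+1$ distinct primes from $\Delta$ lies in $\omega(G)$, so $j\le k$. Put $s=k-j$. Our assumptions give $k+s\le6$. In particular $s\le3$, and $s=3$ only if $k=3$.

Suppose that $s>0$.

\begin{lem}\label{R}
$(1)$ No product of $s+1$ distinct primes from $\Sigma$ lies in $\omega(R)$.

$(2)$ If $n$ is a product of $s$ distinct primes from $\Delta$, then $2n,3n\notin\omega(R)$.

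$(3)$ Among any $k$ primes from $\Sigma$ there are $s$ whose product lies in $\omega(R)$.
\end{lem}

\begin{proof}
Suppose that (1) or (2) fails. Multiply the element of $R$ in question by an element of $J_4^j$ whose order is a product of $j$ further primes, taken from $\Sigma$ or from $\Delta$, respectively. By Lemma~\ref{J4}, the order of the result is not in $\omega(J_4^k)$, a contradiction.

A product of $k$ distinct primes from $\Sigma$ is an odd member of $\omega(G)$, so it lies in $\omega(J_4^j\times R)$. Each factor $J_4$ accounts for at most one of these primes. This gives (3).
\end{proof}

\begin{lem}\label{noE}
No composition factor of $R$ belongs to $\mathcal E$.
\end{lem}

\begin{proof}
Suppose that a chief factor $X/Y$ of $R$ is a direct power of $T\in\mathcal E$. Choose a set $\pi\subseteq\Delta\setminus\pi(T)$ of four primes. By Lemmas~\ref{Dpi} and~\ref{simple}, $R$ has the property $D_\pi$. Let $K$ be a Hall $\pi$-subgroup of $R$. It has odd order, so it is solvable.

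The order of $Aut(T)$ is a $\pi'$-number \cite{Atlas}. Hence the stabilizer in $K$ of a simple factor of $X/Y$ centralizes that factor. It follows that $K$ centralizes a subgroup $D/Y\cong T$, embedded diagonally in the product of a $K$-orbit of simple factors. Then $KY$ is normal in $KD$, and $KD/KY\cong T$. The group $KY$ also has the property $D_\pi$, so $N_{KD}(K)$ maps onto $T$ by the Frattini argument. Let $L$ be a minimal subgroup of $N_{KD}(K)$ that maps onto $T$. Then $L/\Phi(L)\cong T$ and $\pi(L)=\pi(T)$. In particular, $L$ acts coprimely on $K$.

Let $N$ be an $L$-invariant subgroup of $K$. Call $u\in\pi$ {\it moved in $N$} if $L$ acts non-trivially on some chief factor of $NL$ that is a $u$-group. If $u$ is not moved in $N$, then $C_N(L)$ contains a Sylow $u$-subgroup of $N$, and $u$ is not moved in any $L$-invariant subgroup of $N$.

If all four primes of $\pi$ were moved in $K$, then by Lemma~\ref{frattini} the corresponding chief factors would have dimension at least $4$. By Lemma~\ref{combine}, the product of these primes would lie in $\omega(K)$, contrary to Lemma~\ref{R}(1). So some $q\in\pi$ is not moved in $K$. By Lemma~\ref{R}(3), there is $g\in K$ with $|\pi(g)|=s$. If $s=3$, then $k=s$, and we may choose $g$ with $q\in\pi(g)$. In any case, at most two primes from $\pi(g)$ are moved in $K$. So the following claim contradicts Lemma~\ref{R}(2).

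\smallskip

{\it Let $N\le K$ be $L$-invariant and let $g\in N$. If at most two primes from $\pi(g)$ are moved in $N$, then some $y\in L$ of order $2$ or $3$ centralizes an element of $N$ of order $|g|$.}

\smallskip

We use induction on $|\pi(g)|$, the case $g=1$ being clear. Note that $|g|$ is square-free.

Suppose that some $u\in\pi(g)$ is not moved in $N$. Write $g=xh$, where $x$ and $h$ are the $u$-part and the $u'$-part of $g$. After conjugating $g$ in $N$, we may assume that $L$ centralizes $x$. Then $C_N(x)$ is $L$-invariant and contains $h$. By induction, a suitable $y$ centralizes some $h_1\in C_N(x)$ of order $|h|$. So $y$ centralizes $xh_1$, which has order $|g|$.

It remains to consider the case where $\pi(g)$ consists of one or two primes, all moved in $N$. Fix a chief series of $NL$ through $N$. For each prime in $\pi(g)$, choose a factor of this series for that prime on which $L$ acts non-trivially. Let $U$ be the upper and $V$ the lower of the chosen factors, with $U=V$ if there is only one. Lemma~\ref{frattini} provides $y\in L$ of order $2$ or $3$ with $\dim C_U(y)\ge2$ and $C_V(y)\ne0$. These fixed spaces are factors of a normal series of $C_N(y)$. By Lemma~\ref{combine}, $|g|\in\omega(C_N(y))$. The claim and the lemma are proved.
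\end{proof}

By Lemmas~\ref{Dpi}, \ref{simple} and~\ref{noE}, the group $R$ has the property $D_\Sigma$. Let $H$ be a Hall $\Sigma$-subgroup of $R$. It has odd order and contains a conjugate of every $\Sigma$-element of $R$. By Lemma~\ref{R}, $\sigma(H)=s$, and $H$ satisfies the hypothesis of Proposition~\ref{bound} with $\pi=\Sigma$. Hence
$$7=|\Sigma|\le k+s\le6,$$
a contradiction.

Therefore $s=0$ and $G/O_2(G)\cong J_4^k\times R$. Suppose that a prime $r$ divides $|R|$. Choose a product $n$ of $k$ distinct primes from $\Delta\setminus\{r\}$. Then $rn\in\omega(G)\setminus\omega(J_4^k)$, which is impossible. So $R=1$. Finally, $O_2(G)=1$ by Lemma~\ref{cover}, and $G\cong J_4^k$. \qed

\end{document}
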